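\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks[2]

\title[Uhlenbeck systems without pointwise ellipticity]
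{Gradient H\"older continuity for Uhlenbeck systems without pointwise ellipticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the system
$-\operatorname{div}(\varphi'(|Du|)Du/|Du|)=0$ when $\varphi''$ may vanish or blow up at nonzero values of the gradient.
In dimensions two and three, for any number of components, we prove that $Du$ is H\"older continuous as soon as $\varphi''$ is a doubling measure.
This covers convex polynomials degenerating to arbitrary order, as well as functions with $\varphi''=0$ almost everywhere.
In dimension $n\ge4$ we obtain the same conclusion when the distortion exponent of $\varphi'$ is less than $1+2/(n-3)$.
The estimates have the same scale-invariant form as for the $p$-Laplace system.
The proof combines a rigidity theorem at the maximum of $|Du|$ with an excess decay on ellipsoids adapted to the solution.
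\end{abstract}

\maketitle

\section{Introduction and main results}

This paper is concerned with the continuity of the gradient of weak solutions $u:\Omega\to\R^N$ to
\begin{equation}\label{eq:system}
 -\diver\left(\frac{\varphi'(|Du|)}{|Du|}Du\right)=0
 \qquad\text{in }\Omega\subset\R^n,
\end{equation}
where $n\ge2$ and $N\ge1$. These are the local minimizers of $\int\varphi(|Du|)\,dx$.
We ask whether the system has to be elliptic for $Du$ to be continuous.

Convexity without structure is not enough. Minimizers of smooth uniformly convex functionals can be singular already for maps from $\R^3$ to $\R^2$ \cite{MS}.
For radial integrands of power type, $C^{1,\gamma}$-regularity is due to Uhlenbeck \cite{U}, with extensions in \cite{To,AF}.
Diening, Stroffolini and Verde \cite{DSV} treated N-functions satisfying
\begin{equation}\label{eq:elliptic}
 0<p-1\le\frac{t\varphi''(t)}{\varphi'(t)}\le q-1<\infty
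\end{equation}
and a H\"older condition on $\varphi''$.
Recently Ok \cite{Ok} removed the H\"older condition. He also showed that
\begin{equation}\label{eq:growth}
 1<p\le\frac{t\varphi'(t)}{\varphi(t)}\le q<\infty
 \qquad\text{for all }t>0
\end{equation}
alone makes every power of $|Du|$ locally integrable.
All of these gradient continuity results require \eqref{eq:elliptic}, which bounds the ellipticity ratio of the linearized system at every nonzero gradient.

Much less is known if \eqref{eq:elliptic} fails at a level $t_0>0$.
For scalar equations there are positive results in the plane \cite{DS,LL,LT}, and both positive results and counterexamples in higher dimensions \cite{CF,Mo}.
In the scalar case each directional derivative obeys a maximum principle, and this tool is lost for systems.
The vectorial results of \cite{BDGP,Ts} concern integrands that are elliptic outside a ball or a point, so that the degeneracy lies below all levels of interest.
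They do not apply to the strictly convex polynomial
\begin{equation}\label{eq:example}
 \varphi(t)=\frac{t^2}2-\frac{t^4}6+\frac{t^6}{30},
 \qquad \varphi''(t)=(1-t^2)^2 .
\end{equation}

Our first theorem shows that in the physical dimensions neither inequality in \eqref{eq:elliptic} is needed.
For an increasing function $f$ and a compact interval $I$, we write $f[I]:=f(\max I)-f(\min I)$.

\begin{theorem}\label{thm:low}
Let $n\in\{2,3\}$, and let $\varphi\in C^1([0,\infty))$ be an N-function such that $\varphi''$ is a doubling measure, that is,
\begin{equation}\label{eq:doubling}
 \varphi'[I]\le L\,\varphi'[I']
 \quad\text{for all adjacent intervals $I,I'\subset[0,\infty)$ of equal length.}
\end{equation}
Then there exist $\gamma\in(0,1)$ and $C>0$, depending only on $n,N,L$, such that every weak solution $u\in W^{1,\varphi}_{\rm loc}(\Omega;\R^N)$ to \eqref{eq:system} belongs to $C^{1,\gamma}_{\rm loc}(\Omega;\R^N)$, and
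\begin{equation}\label{eq:main}
 \sup_{B_r}|Du|+r^\gamma[Du]_{C^{0,\gamma}(B_r)}
 \le C\,\varphi^{-1}\left(\fint_{B_{2r}}\varphi(|Du|)\,dx\right)
\end{equation}
whenever $B_{2r}\Subset\Omega$.
\end{theorem}

Every polynomial N-function satisfies \eqref{eq:doubling}, so \eqref{eq:example} is covered.
Doubling measures can also be purely singular \cite{BA}.
In that case the pointwise second derivative of $\varphi$ is zero almost everywhere and infinite on a dense set, and there is no interval of levels on which the system is elliptic.
For smooth integrands we have the following consequence, which includes the real-analytic case.

\begin{corollary}\label{cor:smooth}
Let $n\in\{2,3\}$, and let $\varphi\in C^\infty([0,\infty))$ be convex with $\varphi(0)=\varphi'(0)=0$.
If every zero of $\varphi''$ has finite order, then every locally Lipschitz weak solution to \eqref{eq:system} has a locally H\"older continuous gradient.
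\end{corollary}

Theorem~\ref{thm:low} is a special case of a result valid in all dimensions.
We measure the distortion of $\varphi'$ by an exponent $\kappa\ge1$ such that
\begin{equation}\label{eq:kappa}
 \frac1L\left(\frac{|J|}{|I|}\right)^{\kappa}
 \le\frac{\varphi'[J]}{\varphi'[I]}
 \le L\left(\frac{|J|}{|I|}\right)^{1/\kappa}
\end{equation}
for all $t>0$ and all intervals $J\subset I\subset[t,2t]$.

\begin{theorem}\label{thm:all}
Let $n\ge2$, and let $\varphi\in C^1([0,\infty))$ be a strictly convex N-function satisfying \eqref{eq:growth} and \eqref{eq:kappa} with
\begin{equation}\label{eq:gap}
 (n-3)\kappa<n-1 .
\end{equation}
Then the conclusions of Theorem~\ref{thm:low} hold, with $\gamma$ and $C$ depending only on $n,N,p,q,\kappa,L$.
\end{theorem}

Condition \eqref{eq:elliptic} corresponds to $\kappa=1$, so we recover the H\"older estimate of \cite[Theorem~1.1]{Ok}.
No relation between $p$ and $q$ is imposed.
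For $n\le3$, condition \eqref{eq:gap} is empty.
For $n\ge4$ it reads $\kappa<1+2/(n-3)$. The same number occurs in the Lipschitz estimate of Bella and Sch\"affner \cite{BS}, which concerns scalar problems whose ellipticity ratio grows at infinity.

We now describe the proof.
Put $\Theta=Du/|Du|$, $P=\Theta^T\Theta$ and $Q=I_n-P$.
The energy density $a=\varphi(|Du|)$ and its dual $b=\varphi^*(\varphi'(|Du|))$ satisfy
\[
 \diver(QDa+PDb)\ge(a+b)|D\Theta|^2 .
\]
This is a form of Uhlenbeck's subsolution inequality.
The observation that it controls $D\Theta$ without reference to $\varphi''$ comes from \cite[Section~4]{Ok}.
Without \eqref{eq:elliptic} we control some derivatives of $a$ and the complementary derivatives of $b$, but not the full gradient of either.
Serre's determinant inequality \cite{Se} takes the place of the Sobolev inequality.

The classical proof has two further ingredients, and both have to be replaced.
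The first is the weak Harnack inequality.
We show that if the supremum of $|Du|$ does not decrease over many scales, then a blow-up limit attains this supremum along an entire affine subspace.
A conservation law and \eqref{eq:gap} then force it to attain the supremum everywhere (Proposition~\ref{prop:top}).

The second is the excess decay near a nonzero constant gradient.
As in \cite{Ok}, we keep a nonlinear scalar equation in the limit.
Since $a$ and $b$ may oscillate by very different amounts, we obtain it on ellipsoids whose eccentricity changes during the iteration, in the spirit of intrinsic scaling \cite{DiB}.
The oscillation of $\Theta$ on a thin ellipsoid is influenced by the solution far outside it.
We therefore run the iteration at all nearby points together, and recover $\Theta$ from $a$ and $b$ by a nonlocal estimate (Lemma~\ref{lem:angle}).

Strict convexity is necessary for $C^1$-regularity, as functions of one variable show.
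We do not treat arbitrary strictly convex $\varphi$, and we do not claim that \eqref{eq:gap} is optimal when $n\ge4$.

Section~\ref{sec:prelim} collects the basic identities, and Section~\ref{sec:level} the level set estimates.
The two steps just described are carried out in Sections~\ref{sec:top} and~\ref{sec:decay}.
The main results are proved in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

Until Section~\ref{sec:proofs} we assume the hypotheses of Theorem~\ref{thm:all}.
Increasing $\kappa$ slightly, we may suppose that $\kappa>1$, and we set
\[
 \delta:=\tfrac12\min\{1,\,n-1-(n-3)\kappa\}>0 .
\]
Unless stated otherwise, $C$ and $c$ denote positive constants depending only on $n,N,p,q,\kappa,L$, and $\approx$ means comparability up to such constants.
For a positive semidefinite matrix $Q$ we write $|\xi|_Q^2:=Q\xi\cdot\xi$.

For a field $F$ with columns $F_1,\dots,F_n\in\R^N$, let $\diver F=\sum_i\partial_iF_i$ and $\curl F=(\partial_iF_j-\partial_jF_i)_{i<j}$.
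To $\Theta\in\R^{N\times n}$ with $|\Theta|=1$ we associate
\[
 \Lambda\xi:=(\xi_i\Theta_j-\xi_j\Theta_i)_{i<j},\qquad
 P:=\Theta^T\Theta,\qquad Q:=\Lambda^T\Lambda=I_n-P ,
\]
and similarly $\Lambda_0,P_0,Q_0$ to $\Theta_0$.
The operator norm of $\Lambda-\Lambda_0$ is at most $|\Theta-\Theta_0|$.
For compactly supported $F'$,
\begin{equation}\label{eq:hodge}
 -\int F':\Delta F=\int\big(\diver F'\cdot\diver F+\curl F'\cdot\curl F\big).
\end{equation}
Thus $\Delta F$ is a combination of first derivatives of $\diver F$ and $\curl F$, and for constant $\Theta_0$,
\begin{equation}\label{eq:hodge0}
 \Theta_0:\Delta F=\diver\big(\Theta_0^T\diver F+\Lambda_0^T\curl F\big).
\end{equation}
We denote by $F_h$ the mollification of $F$ with a standard radial kernel supported in $\overline B_h$.
By Newton's theorem, $F-F_h=\Gamma_h*\Delta F$, where $\Gamma_h=h^{2-n}\Gamma_1(\cdot/h)$ is supported in $\overline B_h$.
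Moreover $\|D\Gamma_h\|_{L^1}\le Ch$, and convolution with $D^2\Gamma_h$ is bounded on $L^2$ uniformly in $h$.

We use the following case of \cite[Theorem~2.3]{Se}.

\begin{lemma}[Serre]\label{lem:serre}
Let $M$ be a bounded, compactly supported field of symmetric positive semidefinite $n\times n$ matrices with $\diver M\in L^1$. Then
\[
 \int(\det M)^{\frac1{n-1}}\le C\Big(\int|\diver M|\Big)^{\frac n{n-1}} .
\]
\end{lemma}

\subsection{Normalized solutions}
We call a weak solution \emph{regular} if $\varphi\in C^\infty((0,\infty))$, $u\in C^1$, and $u$ is smooth on $\{Du\ne0\}$.
No estimate below depends on this smoothness. We write
\[
 t=|Du|,\quad s=\varphi'(t),\quad \Theta=\frac{Du}t,\quad\sigma=s\Theta,\quad
 \tau=ts,\quad a=\varphi(t),\quad b=\tau-a .
\]
On $\{t=0\}$, we let $\Theta$ be a fixed unit matrix.
We regard $t,s,a,b$ as increasing functions of the \emph{level} $\tau$. They satisfy $da=s\,dt$ and $db=t\,ds$.

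A regular solution is \emph{normalized} if $\varphi'(1)=1$ and $\tau\le1$.
If $|Du|\le t_0$, this is achieved by passing to $u/t_0$ and $\varphi(t_0\,\cdot)/(t_0\varphi'(t_0))$, which preserves all hypotheses.

\begin{definition}
A pair $(a,b)$ of strictly increasing functions on an interval, with $a(\tau)+b(\tau)=\tau$, is \emph{admissible} if for all subintervals $J\subset I$,
\[
 \frac{a[J]}{a[I]}\le C\Big(\frac{b[J]}{b[I]}\Big)^{1/\kappa}
 \qquad\text{and}\qquad
 \frac{b[J]}{b[I]}\le C\Big(\frac{a[J]}{a[I]}\Big)^{1/\kappa}.
\]
\end{definition}

Since $|J|/|I|$ lies between these two ratios, it follows that
\begin{equation}\label{eq:pair}
 c\Big(\frac{|J|}{|I|}\Big)^\kappa
 \le\frac{a[J]}{a[I]},\ \frac{b[J]}{b[I]}
 \le C\Big(\frac{|J|}{|I|}\Big)^{1/\kappa}.
\end{equation}
The pair of a normalized solution is admissible on $[1/16,4]$.
Indeed, \eqref{eq:growth} gives $t\approx s\approx1$ there, and $\varphi'(1)-\varphi'(c)\ge1/2$.
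Applying \eqref{eq:kappa} along a chain of overlapping intervals, we find $\varphi'(2t)-\varphi'(t)\approx1$.
Hence \eqref{eq:kappa} holds, with a larger constant, for all intervals in this range.

The system $\curl Du=0$, $\diver\sigma=0$ and our hypotheses are invariant under the exchange
\begin{equation}\label{eq:symmetry}
 (t,a,Q,\Lambda,\curl,Du)\longleftrightarrow(s,b,P,\Theta,\diver,\sigma),
\end{equation}
where $\Lambda$ and $\Theta$ are exchanged in their role as linear maps on $\R^n$.

\begin{lemma}\label{lem:identities}
For a normalized solution, set $X:=QDa+PDb$. On $\{t>0\}$,
\begin{equation}\label{eq:identities}
 \tau\diver P=QDa-PDb,\qquad \diver X\ge\tau|D\Theta|^2 .
\end{equation}
Let $g$ be a nondecreasing Lipschitz function of $\tau$ which vanishes for $\tau\le1/16$. For $\tau_0\in[1/16,4]$, define
\[
 W=\int_{\tau_0}^\tau g\,\frac{da-db}{\tau},\qquad
 U_1=\int_{\tau_0}^\tau(g+W)\,da,\qquad U_2=\int_{\tau_0}^\tau(g-W)\,db .
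\]
Then $gX=\diver(U_1Q+U_2P)$, and for every test function $\zeta\ge0$,
\begin{equation}\label{eq:energy}
 \int\zeta\big(Dg\cdot X+g\tau|D\Theta|^2\big)\le\int(U_1Q+U_2P):D^2\zeta .
\end{equation}
\end{lemma}

\begin{proof}
Since $u$ is a $C^1$ minimizer, inner variations give $\diver(\tau P-aI_n)=0$ in distributions. This yields the first identity.
From $\sigma=(s/t)Du$ we obtain $X_i=\sum_k\partial_k\sigma_i\cdot\partial_ku$. Therefore
\[
 \diver X=\sum_k\partial_k\sigma:\partial_kDu=\tau|D\Theta|^2+Dt\cdot Ds,
\]
and the last term is nonnegative.

Differentiation in $\tau$ shows that $U_1-U_2=\tau W$.
Together with the first identity, this gives $\diver(U_1Q+U_2P)=gX$ on $\{t>0\}$.
On $\{\tau<1/16\}$, the field $U_1Q+U_2P$ is a fixed linear combination of $I_n$ and $\tau P-aI_n$, so it is divergence free there.
Testing the inequality in \eqref{eq:identities} with $g\zeta$ proves \eqref{eq:energy}.
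\end{proof}

Both $Da$ and $Db$ are nonnegative multiples of $D\tau$. Hence, if $g=g_1(a)+g_2(b)$ with nondecreasing $g_1,g_2$, then
\begin{equation}\label{eq:DgX}
 Dg\cdot X\ge g_1'|Da|_Q^2+g_2'|Db|_P^2 .
\end{equation}

\subsection{Comparison solutions}
The following objects will arise as limits on ellipsoids.

\begin{definition}\label{def:comparison}
Let $(a,b)$ be admissible on $\R$, and let $P,Q$ be constant positive semidefinite matrices with $P+Q=I_n$.
A measurable function $\tau$ on a ball is a \emph{comparison solution} if $a(\tau)Q$ and $b(\tau)P$ are integrable,
\begin{equation}\label{eq:comp1}
 \diver\diver(aQ+bP)=0,
\end{equation}
and, for all Lipschitz $f_1,f_2$ with compactly supported derivatives and all test functions $\zeta\ge0$,
\begin{equation}\label{eq:comp2}
 \int\zeta\big(|Df_1(a)|_Q^2+|Df_2(b)|_P^2\big)\le\int(U_1Q+U_2P):D^2\zeta .
\end{equation}
Here $dU_1=g\,da$ and $dU_2=g\,db$, with $g=\int_{-\infty}^a(f_1')^2+\int_{-\infty}^b(f_2')^2$.
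\end{definition}

It is understood that $Q^{1/2}Df_1(a)$ and $P^{1/2}Df_2(b)$ belong to $L^2_{\rm loc}$.
The expressions $|Da|_Q$ and $|Db|_P$ are defined through truncations.
It is enough to verify \eqref{eq:comp2} for compactly supported $f_i$, since a constant tail can be brought to zero at an arbitrarily small cost in $\int(f_i')^2$.
By \eqref{eq:comp1}, a constant may be added to $g$.
Hence the class is invariant under $\tau\mapsto\lambda\tau+\lambda'$ for every $\lambda\ne0$, with the corresponding change of the pair.

The next lemma is a standard application of compensated compactness \cite{Ta}.

\begin{lemma}\label{lem:compact}
Let $(a_j,b_j)$ converge locally uniformly to an admissible pair on $\R$, and let $\tau_j$ be bounded in measure on a ball.
Let $Q_j\to Q$ and $P_j\to P$ in $L^1$, where $P,Q$ are as in Definition~\ref{def:comparison}.
Suppose that $\diver(f(a_j(\tau_j))Q_j)$ and $\diver(f(b_j(\tau_j))P_j)$ are bounded in $L^1_{\rm loc}$ for every compactly supported Lipschitz $f$.
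Then a subsequence of $\tau_j$ converges almost everywhere.
\end{lemma}

\begin{proof}
Pass to a subsequence generating a Young measure, and denote weak limits by a bar.
For a cutoff function $\zeta$, put $F_j=\zeta(f_1(a_j)-\bar f_1)$ and $G_j=\zeta(f_2(b_j)-\bar f_2)$.
Up to a fixed distribution, $QDF_j$ is the sum of a sequence bounded in $L^1$ and the divergence of a sequence tending to zero in $L^1$.
By the weak $(1,1)$ estimate for singular integrals, $(1-\Delta)^{-1/2}QDF_j$ is precompact in measure.
It is also bounded in $L^4$ and decays uniformly at infinity, so it converges in $L^2$ to its weak limit $0$.
The same holds for $(1-\Delta)^{-1/2}PDG_j$.
Since $P+Q=I_n$, Plancherel's theorem gives $\int F_jG_j\to0$.
Thus $\overline{f_1f_2}=\bar f_1\bar f_2$ for all $f_1,f_2$.
As $a$ and $b$ are homeomorphisms, the Young measure is a Dirac mass almost everywhere.
\end{proof}

\section{Level set estimates}\label{sec:level}

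In this section, $\tau$ is either the level function of a normalized solution or a comparison solution.
In the first case all levels are taken in $[1/16,4]$. In the second case we read $D\Theta$ as zero.
For an interval $J$ of levels, set
\[
 \cD_J:=\mathbf 1_{\{\tau\in J\}}\bigg(\frac{|Da|_Q^2}{a[J]}+\frac{|Db|_P^2}{b[J]}\bigg),
 \qquad A_J:=a[J]Q+b[J]P .
\]
The \emph{ramps} $f_1,f_2$ of $J$ are the continuous functions that equal $0$ below $J$ and $1$ above $J$, and that are affine on $J$ in $a$ and in $b$, respectively.
Put $M_J:=f_1Q+f_2P$.
Since $\diver M_J=QDf_1+PDf_2+(f_2-f_1)\diver P$, we infer from \eqref{eq:identities} that
\begin{equation}\label{eq:divM}
 |\diver M_J|^2\le C\,\cD_J/\min\{a[J],b[J]\}.
\end{equation}
Take $g=f_1+f_2$ in \eqref{eq:energy} or \eqref{eq:comp2}. For any level $\tau_0$, with $a_0=a(\tau_0)$ and $b_0=b(\tau_0)$, we obtain
\begin{multline}\label{eq:cacc}
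 \int\zeta\big(\cD_J+\mathbf 1_{\{\tau\ge\max J\}}|D\Theta|^2\big)\\
 \le C\int\big(|a-a_0||Q:D^2\zeta|+|b-b_0||P:D^2\zeta|\big).
\end{multline}
If $\tau_0\le\min J$, the last integral can be restricted to $\{\tau>\tau_0\}$.

\begin{lemma}\label{lem:sobolev}
Let $0\le\eta\le1$ be a cutoff function. Then
\begin{equation}\label{eq:sob1}
 |\{\eta=1,\ \tau\ge\max J\}|^{\frac{n-1}n}
 \le C\int\eta|\diver M_J|+C\int_{\{\tau>\min J\}}|D\eta| ,
\end{equation}
and the analogous inequality holds for sublevel sets.
If $J'\subset J$ has distance at least $|J|/7$ from the endpoints of $J$, and $S:=\{\eta>0,\ \tau\in J\}$, then
\begin{equation}\label{eq:sob2}
 \int_{\{\eta=1,\,\tau\in J'\}}(\det A_J)^{\frac1{2n-2}}
 \le C\Big(|S|\int_S\big(\cD_J+|D\Theta|^2+|D\eta|_{A_J}^2\big)\Big)^{\frac n{2n-2}} .
\end{equation}
\end{lemma}

\begin{proof}
For the first assertion, apply Lemma~\ref{lem:serre} to $\eta M_J$ and to $\eta(I_n-M_J)$.
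For the second, use \eqref{eq:pair} to choose $0\le h_1(a),h_2(b)\le1$, supported in $\{\tau\in J\}$ and equal to one on $\{\tau\in J'\}$, with $|h_1'|\le C/a[J]$ and $|h_2'|\le C/b[J]$. Let
\[
 M=\eta\big(a[J]^{1/2}h_1Q^{1/2}+b[J]^{1/2}h_2P^{1/2}\big).
\]
Since $P$ and $Q$ commute, $\det M\ge(\det A_J)^{1/2}$ on $\{\eta=1,\ \tau\in J'\}$.
The map $B\mapsto(B^TB)^{1/2}$ is Lipschitz in the Hilbert--Schmidt norm \cite{AY}. Hence
\[
 |\diver M|^2\le C\,\mathbf 1_S\big(\cD_J+|D\Theta|^2+|D\eta|^2_{A_J}\big).
\]
Now apply Lemma~\ref{lem:serre} and the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{lem:DG}
Let $I$ be an interval of levels with $\tau\le\max I$ in $B_1$, and let $\chi=\min\{a[I],b[I]\}/|I|$.
If $|\{\tau\in I\}\cap B_1|\le c\chi^{n/2}$, then $\tau$ does not exceed the midpoint of $I$ in $B_{1/2}$.
\end{lemma}

\begin{proof}
Divide the lower half of $I$ into consecutive intervals $J_i$, $i\ge0$, of length $2^{-i-2}|I|$.
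Let $r_i=\frac12+2^{-i-1}$ and $m_i=|\{\tau>\min J_i\}\cap B_{r_i}|$.
By \eqref{eq:cacc}, the integral of $\cD_{J_i}$ over $B_{(r_i+r_{i+1})/2}$ is at most $C^{i+1}|I|m_i$.
Then \eqref{eq:pair}, \eqref{eq:divM} and \eqref{eq:sob1} give $m_{i+1}^{(n-1)/n}\le C^{i+1}\chi^{-1/2}m_i$.
The smallness of $m_0$ implies $m_i\to0$.
\end{proof}

The next lemma is the first place where \eqref{eq:gap} is used.

\begin{lemma}\label{lem:bounded}
There exists $\epsilon_1>0$ with the following property.
Let $\tau$ be a comparison solution in $B_1$ with
\begin{equation}\label{eq:unit}
 a(0)=b(0)=0,\qquad a(2)=b(2)=1 .
\end{equation}
If $\cN_0:=|a|\tr Q+|b|\tr P$ satisfies $\fint_{B_1}\cN_0\le\epsilon_1$, then $|\tau|\le2$ in $B_{1/2}$.
\end{lemma}

\begin{proof}
Let $k_i=2-2^{-i}$, let $r_i$ be as above, and set $Y_i=\int_{B_{r_i}\cap\{\tau>k_i\}}\cN_0$.
By \eqref{eq:cacc}, the integral of $\cD_J$ over $B_{(r_i+r_{i+1})/2}$ is at most $C^{i+1}Y_i$ for every $J\subset[k_i,\infty)$.
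Since $\cN_0\ge c$ on $\{\tau>1\}$, \eqref{eq:sob1} gives
\[
 |\{\tau>k_{i+1}\}\cap B_{r_{i+1}}|\le C^{i+1}Y_i^{\frac n{n-1}} .
\]
This controls the part of $Y_{i+1}$ where $\tau\le4$.

For $k=2,4,8,\dots$, let $J=[k,8k]$, $J'=[2k,4k]$, $T=\tr A_J$ and $K=\min\{a[J],b[J]\}$. Admissibility gives
\[
 K\ge ck^{1/\kappa},\qquad K\le T\le CK^\kappa,\qquad\det A_J\ge cTK^{n-1},
\]
and $\cN_0\approx T$ on $\{\tau\in J\}$. By \eqref{eq:sob2}, with $|S|\le CY_i/T$,
\[
 \int_{B_{r_{i+1}}\cap\{\tau\in J'\}}\cN_0
 \le C^{i+1}Y_i^{\frac n{n-1}}\Big(\frac{T^{n-3}}{K^{n-1}}\Big)^{\frac1{2n-2}}
 \le C^{i+1}Y_i^{\frac n{n-1}}K^{-\frac\delta{n-1}} .
\]
Summing over $k$ gives $Y_{i+1}\le C^{i+1}Y_i^{n/(n-1)}$, so $Y_i\to0$ if $\epsilon_1$ is small.
The same argument applies to $-\tau$.
\end{proof}

\section{Rigidity at the maximum of the gradient}\label{sec:top}

The following proposition replaces the weak Harnack inequality.

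\begin{proposition}\label{prop:top}
For every $\epsilon>0$ there exists $\theta\in(0,1/2)$ with the following property.
Let $\tau$ be the level function of a normalized solution in $B_1$, or a comparison solution in $B_1$ with $0\le\tau\le1$ and $a(1)-a(0),\,b(1)-b(0)\ge\epsilon$.
If $\esssup_{B_\theta}\tau>1-\theta$, then
\[
 \fint_{B_r}(1-\tau)\le\epsilon\qquad\text{for some }r\in[\theta,1].
\]
\end{proposition}

\begin{proof}
Constants in this proof may depend on $\epsilon$.
If the assertion fails, then after a dilation there are solutions $\tau_j$ in $B_{R_j}$, all of the same kind, with $R_j\to\infty$ and
\begin{equation}\label{eq:contra}
 \esssup_{B_{1/2}}\tau_j\to1,\qquad
 \fint_{B_r}(1-\tau_j)>\epsilon\quad\text{for }1\le r\le R_j .
\end{equation}
We pass to subsequences freely.
The pairs converge uniformly on $[0,1]$. For comparison solutions, the matrices $Q_j$ converge as well.

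If $1\le r_j=o(R_j)$, then $\tau_j(r_j\,\cdot)$ converges almost everywhere in $\R^n$.
For comparison solutions this follows from \eqref{eq:comp2} and Lemma~\ref{lem:compact}.
For normalized solutions, $\varphi_j'$ converges uniformly on $[0,1]$ to a strictly increasing function.
After subtracting constants, the rescaled maps $u_j$ converge locally uniformly to some $u$.
Testing the system with $\zeta(u_j-u)$ and using strict monotonicity gives $Du_j\to Du$ almost everywhere.

We will find $r_j$ for which the limit is identically $1$, which contradicts \eqref{eq:contra}.
Let $I_k=[1-k,1]$, and let $\chi(k)=\min\{a[I_k],b[I_k]\}/k$ for the limit pair.
For fixed $k\le1/2$ and large $j$, Lemma~\ref{lem:DG} shows that
\begin{equation}\label{eq:density}
 |\{\tau_j\in I_k\}\cap B_r|\ge c\chi(k)^{n/2}r^n\ge ck^{n\kappa/2}r^n
 \qquad\text{for }1\le r\le R_j .
\end{equation}

\medskip
\noindent\textit{Step 1. The balanced case.}
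Suppose that $\chi(k)$ is bounded away from zero along a sequence $k\to0$. The constants in this step depend on that bound.
Take $r_j=1$, and let $\tau$ be the limit.
By \eqref{eq:density}, the set $\{\tau=1\}$ has positive measure.
For $k$ in the sequence and $J=[1-2k,1-k]$, we have $a[J]\approx b[J]\approx k$.
Hence \eqref{eq:divM} and \eqref{eq:cacc} give
\[
 \int_{B_R}|\diver M_J|\le C_R\,|\{\tau_j\in J\}\cap B_R|^{1/2}.
\]
Let $j\to\infty$ and then $k\to0$.
The right-hand side tends to zero, and $M_J\to\mathbf 1_{\{\tau=1\}}I_n$ in $L^1_{\rm loc}$.
Thus $\mathbf 1_{\{\tau=1\}}$ is constant, and $\tau\equiv1$.

\medskip
\noindent\textit{Step 2. A limit measure carried by affine subspaces.}
We may now assume that $\chi(k)\to0$.
By continuity and the symmetry \eqref{eq:symmetry}, we may also assume that
\begin{equation}\label{eq:degenerate}
 b[I_k]/a[I_k]\to0\qquad\text{as }k\to0 .
\end{equation}
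Put $m=n\kappa$.
Choose $k=k_j\to0$ so slowly that \eqref{eq:density} holds, that $k^{-m}=o(R_j)$, and that $a_j[I_l]$ and $b_j[I_l]$ are within a factor $2$ of their limits for $k\le l\le1$.
Omitting the index $j$, we define
\begin{gather*}
 \alpha=a(1)-a,\qquad\beta=b(1)-b,\qquad G=(\alpha+k)^{-m},\\
 g=\big(m(\alpha+k)^{-m-1}-C_0\big)_+,\qquad
 \cG=\int_{1/2}^\tau g\,da,\qquad\cB=\int_{1/2}^\tau g\,db .
\end{gather*}
Here $C_0\le C$ is chosen so that $g$ vanishes exactly for $\tau\le1/2$. Note that $|G-\cG|\le C$.

Let $r_j$ maximize $r^{-n-1}\int_{B_r}G$ over $[1,R_j]$.
Since $c\le G\le k^{-m}$, we have $r_j\le Ck^{-m}=o(R_j)$.
After dilating $B_{r_j}$ to $B_1$, this choice and \eqref{eq:density} give
\[
 Z_j:=\int_{B_1}G\to\infty,\qquad\int_{B_R}G\le R^{n+1}Z_j
\]
for every fixed $R\ge1$ and large $j$.

We call a quantity \emph{negligible} if its $L^1$-norm on each fixed ball is $o(Z_j)$.
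This is the case if, for every $\epsilon'>0$, it is eventually bounded by $\epsilon'G+C_{\epsilon'}$.
For instance, bounded functions and $(1-\tau)G$ are negligible.
To estimate $\cB$ at a given level, set $v=\alpha+k$ and divide the lower levels according to $2^iv\le\alpha+k<2^{i+1}v$.
On the $i$-th part, $g\le m(2^iv)^{-m-1}$.
By \eqref{eq:degenerate}, the increment of $b$ on this part is at most $\epsilon'2^iv$ as long as $2^iv$ is small.
It follows that $\cB\le CG$ and that $\cB$ is negligible.
Since $G\le C(\alpha+k)(g+1)$, the integral $\int_{1/2}^\tau G\,d\tau$ is negligible too.

Consider first normalized solutions.
We apply Lemma~\ref{lem:identities} with $\tau_0=1/2$, once to $g$ and once to $\tilde g:=\cG+\cB=\int_{1/2}^\tau g\,d\tau$.
In the first case $|W|\le2\tilde g\le CG$, so $U_1-G$ and $U_2$ are negligible.
In the second case both potentials are bounded by $C\int_{1/2}^\tau\tilde g\,d\tau$, and $D\tilde g\cdot X\ge\frac12g|X|^2$.
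Hence, on every fixed ball,
\begin{equation}\label{eq:two}
 \int\big(Dg\cdot X+g|D\Theta|^2\big)=O(Z_j),\qquad
 \int\big(g|X|^2+\tilde g|D\Theta|^2\big)=o(Z_j).
\end{equation}
In particular, $g|X||D\Theta|$ and $\tilde g|D\Theta|$ are negligible.
Moreover $dg/da\ge g^2/G$, so that
\begin{equation}\label{eq:fisher}
 Dg\cdot X\ge|D\cG|_Q^2/G .
\end{equation}

Let $\mathbb S$ be the unit sphere of $\R^{N\times n}$, and let $0\le\zeta\in C_c^\infty(\R^n\times\mathbb S)$.
Test $\diver X\ge0$ with $g\,\zeta(x,\Theta(x))$, and use $gX=\diver(U_1Q+U_2P)$, where $|U_1|+|U_2|\le C\tilde g$.
Every term containing $D\Theta$ is negligible, so
\[
 \int\zeta\,|D\cG|_Q^2/G\le\int G\,Q:D_x^2\zeta+o(Z_j).
\]
For any smooth vector field $V(x)$, we have $|D\cG|_Q^2/G\ge2QV\cdot D\cG-G|V|_Q^2$.
We insert this and integrate by parts.
Let $\nu\ne0$ be a weak limit of the images of $Z_j^{-1}G\,dx$ under $x\mapsto(x,\Theta(x))$. Then
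\begin{equation}\label{eq:nu}
 \int\big(Q:D^2_x\zeta+2\diver_x(\zeta QV)+\zeta|V|_Q^2\big)\,d\nu\ge0 .
\end{equation}
For comparison solutions the variable $\Theta$ is absent.
In that case \eqref{eq:nu}, and the bound $O(Z_j)$ for $\int|D\cG|_Q^2/G$, follow directly from \eqref{eq:comp2} with $U_1=\cG$ and $U_2=\cB$.

Disintegrate $\nu$ first with respect to $\Theta$, and then with respect to the projection of $x$ on $\ker Q$.
Neither variable is differentiated in \eqref{eq:nu}.
Hence almost every conditional measure satisfies \eqref{eq:nu}, with constant $Q$, on an affine subspace $\Pi$ parallel to the range of $Q$.
Optimizing in $V$ shows that its mollifications $f$ within $\Pi$ satisfy $f\,Q:D^2f\ge|Df|_Q^2$ and $Q:D^2f\ge0$.
Thus $f$ and $\log(f+\epsilon')$ are subharmonic on $\Pi$ for the operator $Q:D^2$.
In the limit, the conditional measure has a density whose logarithm is subharmonic.
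A subharmonic function which is not identically $-\infty$ is finite almost everywhere.
Consequently, \emph{almost every conditional measure is equivalent to Lebesgue measure on the whole of $\Pi$.}

\medskip
\noindent\textit{Step 3. The trace on $\Pi$.}
For normalized solutions, \eqref{eq:hodge} and $\diver\sigma=0$ give
\[
 \Big|\int\zeta\cG\,\Theta:(\sigma-\sigma_h)\Big|
 =\Big|\int\curl(\zeta\cG\Theta)\cdot\curl(\Gamma_h*\sigma)\Big|\le C_\zeta\,hZ_j
\]
for $\zeta\in C_c^\infty(\R^n)$.
Here we used $|\curl(\cG\Theta)|\le|D\cG|_Q+C\cG|D\Theta|$, together with \eqref{eq:two} and \eqref{eq:fisher}.
Also $\cG(1-\Theta:\sigma)=\cG(1-s)$ is negligible.

From now on, $\tau,\sigma,t,s,\alpha,\beta$ denote the limits as $j\to\infty$. We have shown that
\[
 \int\zeta(x)\big(1-\Theta:\sigma_h(x)\big)\,d\nu(x,\Theta)\le C_\zeta\, h .
\]
The expression in parentheses is nonnegative. Summing over $h=2^{-i}$ shows that it tends to zero $\nu$-almost everywhere.
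By Step~2, there exist $\Theta_0\in\mathbb S$ and an affine subspace $\Pi$, parallel to the range of $Q_0$, such that $w:=1-\Theta_0:\sigma\ge0$ satisfies
\begin{equation}\label{eq:trace}
 w_{2^{-i}}\to0\qquad\text{almost everywhere on }\Pi .
\end{equation}
Let $d=t-s$, and let $\vartheta=\Theta-\Theta_0$, where $\Theta$ is now the direction of the limit gradient.
We have $w=1-s+\frac12s|\vartheta|^2$.
Applying \eqref{eq:hodge0} to $\sigma$, and using $\curl\sigma=-\curl(d\,\Theta)$ and admissibility, we obtain
\begin{equation}\label{eq:w}
 \Delta w=Q_0:D^2d+\diver\big(\Lambda_0^T\curl(d\,\vartheta)\big),\quad
 |d|\le Cw^{1/\kappa},\quad|\vartheta|^2\le8w .
\end{equation}

For comparison solutions, \eqref{eq:comp1} reads $\Delta\beta=Q:D^2(\beta-\alpha)$.
Before passing to the limit, we therefore have $\beta-\beta_h=\diver(QD\Gamma_h*(\beta-\alpha))$.
Pairing this with $\zeta\cG$ and arguing as above, we obtain \eqref{eq:trace} and \eqref{eq:w} with $w=\beta$, $d=\beta-\alpha$, $\vartheta=0$ and $Q_0=\lim Q_j$.

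\medskip
\noindent\textit{Step 4. Rigidity.}
It remains to prove that $w\equiv0$, since this implies $\tau\equiv1$.
If $\Pi=\R^n$, this is \eqref{eq:trace}.
Otherwise let $l=\dim\Pi\le n-1$, and choose coordinates $(y,z)\in\R^l\times\R^{n-l}$ with $\Pi=\{z=0\}$.
Let $\eta(y)$ be a standard cutoff function for $\{|y|\le R\}$ in $\{|y|\le2R\}$, and set
\[
 M:=\frac{2\kappa}{\kappa-1},\qquad H(z):=R^{-l}\int w(y,z)\,\eta(y)^M\,dy .
\]
Each term on the right-hand side of the equation in \eqref{eq:w} contains a $y$-derivative, and the first term contains two.
Since $1/\kappa=1-2/M$ and $|d\,\vartheta|\le Cw^{1-1/M}$, H\"older's inequality gives
\[
 \Delta_zH=F_1+\diver_zF_2,\qquad
 |F_1|\le\frac{C}{R^2}H^{1-2/M},\qquad|F_2|\le\frac CRH^{1-1/M}.
\]
In particular, the bounded function $H\ge0$ is continuous, and \eqref{eq:trace} shows that $H(0)=0$.
By the Harnack inequality for the Poisson equation, $S(h):=\sup_{|z|\le h}H$ satisfies
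\[
 S(h)\le C\frac{h^2}{R^2}S(2h)^{1-2/M}+C\frac hRS(2h)^{1-1/M}.
\]
Hence a bound $S(h)\le C(h/R)^e$, with $0\le e<M$, implies a bound of the same form with exponent $1+e(1-1/M)$.
Starting from $e=0$, these exponents converge to $M$.
Condition \eqref{eq:gap} says precisely that $M>n-1$, so after finitely many steps $e>l$. Then
\[
 \sup_{|z|\le h}\int w\,\eta^M\,dy\le Ch^eR^{l-e}\to0\qquad\text{as }R\to\infty .
\]
Thus $w\equiv0$.
\end{proof}

\begin{corollary}\label{cor:equi}
Comparison solutions in $B_1$ satisfying \eqref{eq:unit} and $|\tau|\le2$ have essential oscillation on $B_\theta$ tending to zero, uniformly, as $\theta\to0$.
\end{corollary}

\begin{proof}
Suppose that the oscillation on a ball is at least $\epsilon$, and rescale the range of $\tau$ on it to $[0,1]$.
By \eqref{eq:pair}, both increments of the rescaled pair on $[0,1]$ are at least $c\epsilon^\kappa$.
Apply Proposition~\ref{prop:top} with a parameter that is small depending on $\epsilon$.
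Either the supremum decreases by a fixed amount on a smaller ball, or $\{\tau\le1/2\}$ has small density in a ball of comparable radius.
In the latter case, Lemma~\ref{lem:DG} applied to $-\tau$ gives $\tau\ge1/4$ on half of that ball.
Hence the oscillation falls below $\epsilon$ after a bounded number of steps.
\end{proof}

\section{Excess decay on intrinsic ellipsoids}\label{sec:decay}

Throughout this section, $u$ is a normalized solution.
A \emph{frame} is a tuple $(x_0,r,\omega,\tau_0,\Theta_0)$ with $0<\omega\le1/64$, $\tau_0\in[1/2,2]$ and $|\Theta_0|=1$.
Let $a_0,b_0,t_0,s_0$ be the values at the level $\tau_0$, and set
\begin{gather*}
 \omega_a=a(\tau_0+\omega)-a_0,\qquad\omega_b=b(\tau_0+\omega)-b_0,\qquad
 A=\omega_aQ_0+\omega_bP_0,\\
 E=x_0+r(A/\omega)^{1/2}B_1,\qquad
 \mu=\text{least eigenvalue of }A,\qquad\ell=(\mu/\omega)^{1/2}.
\end{gather*}
We write $\lambda E$ for the concentric dilate of $E$.
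We have $B_{\ell r}(x_0)\subset E\subset B_r(x_0)$ and $|E|\le C\ell r^n$.
By \eqref{eq:pair} and \eqref{eq:gap},
\begin{equation}\label{eq:mu}
 c\omega^\kappa\le\mu\le\omega,\qquad\mu\ell^{1-n}\le C\omega^\delta .
\end{equation}
With $\vartheta=\Theta-\Theta_0$, the \emph{excess density} of the frame is
\[
 \cN:=\cN_0+\frac{|\vartheta|^2}\mu,\qquad
 \cN_0:=|a-a_0|\tr(A^{-1}Q_0)+|b-b_0|\tr(A^{-1}P_0).
\]
Note that $|\tau-\tau_0|\le\omega\cN_0$. We will often use
\begin{equation}\label{eq:QQ}
 Q\le2Q_0+2|\vartheta|^2I_n,\qquad P\le2P_0+2|\vartheta|^2I_n,
\end{equation}
and the same inequalities with $\Theta$ and $\Theta_0$ exchanged.

Let $\hat t=t/t_0-1$ and $\hat s=s/s_0-1$, so that $|\hat t|\approx|a-a_0|$ and $|\hat s|\approx|b-b_0|$.
The system takes the form
\begin{equation}\label{eq:divcurl}
 \curl\vartheta=-\Lambda_0D\hat t-\curl(\hat t\vartheta),\qquad
 \diver\vartheta=-\Theta_0D\hat s-\diver(\hat s\vartheta).
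\end{equation}
Since $\Theta_0:\vartheta=-\frac12|\vartheta|^2$, the identity \eqref{eq:hodge0} gives
\begin{equation}\label{eq:scalar}
 Q_0:D^2\hat t+P_0:D^2\hat s
 =\tfrac12\Delta|\vartheta|^2
 -\diver\big(\Lambda_0^T\curl(\hat t\vartheta)+\Theta_0^T\diver(\hat s\vartheta)\big).
\end{equation}
In the proofs of the next three lemmas we take $x_0=0$ and $r=1$.

\subsection{Tails and directions}

\begin{lemma}\label{lem:tails}
Suppose that $\fint_E\cN\le1$. Then, for all $J\subset[1/16,4]$ and $\rho\ge2$,
\begin{align}
 \fint_{\frac34E}\big(\cD_J+\mathbf 1_{\{\tau\ge1/8\}}|D\Theta|^2\big)&\le C\omega r^{-2},\label{eq:E1}\\
 \big|\{|\tau-\tau_0|\ge\tfrac1{32}\}\cap\tfrac12E\big|&\le C\omega^{\frac\delta{n-1}}\mu|E|,\label{eq:E2}\\
 \fint_{\frac12E}\cN_0\mathbf 1_{\{|\tau-\tau_0|>\rho\omega\}}
 &\le C\Big(\rho^{-c}+\omega^c+\fint_E\frac{|\vartheta|^2}\mu\Big).\label{eq:E3}
\end{align}
\end{lemma}

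\begin{proof}
We use cutoff functions that are fixed functions of $(A/\omega)^{-1/2}x$. They satisfy
\[
 |Q:D^2\zeta|+|D\zeta|_Q^2\le C\omega\tr(A^{-1}Q),
\]
and likewise for $P$.
Thus \eqref{eq:E1} follows from \eqref{eq:cacc} and \eqref{eq:QQ}.

Where $|\tau-\tau_0|\ge1/64$ we have $\cN_0\approx1/\mu$, so this set has measure at most $C\mu|E|$ in $E$.
Apply \eqref{eq:sob1} and its analogue with $J=\tau_0\pm[1/64,1/32]$.
By \eqref{eq:divM} and \eqref{eq:E1}, the right-hand side is at most $C(\omega\mu)^{1/2}|E|$.
The measure in \eqref{eq:E2} is therefore at most
\[
 C(\omega\mu)^{\frac n{2n-2}}\ell^{\frac1{n-1}}|E|=C(\mu\ell^{1-n})^{\frac1{n-1}}\mu|E|,
\]
and \eqref{eq:mu} gives \eqref{eq:E2}.

For \eqref{eq:E3} it remains to consider the levels $J'=\tau_0\pm[2k,4k]$ with $k=2^i\omega\le1/64$ and $i\ge0$.
Let $J=\tau_0\pm[k,8k]$, $k_a=a[J]$, $k_b=b[J]$, and
\[
 T=\tr\big(A^{-1}(k_aQ_0+k_bP_0)\big),\qquad K=\min\{k_a/\omega_a,\,k_b/\omega_b\}.
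\]
As in Lemma~\ref{lem:bounded}, $K\ge c(k/\omega)^{1/\kappa}$, $K\le T\le CK^\kappa$, and $\cN_0\approx T$ on $\{\tau\in J\}$.
We claim that, for a small constant $c'>0$,
\begin{equation}\label{eq:det}
 k|\vartheta|^2\le c'\mu T\quad\Longrightarrow\quad\det A_J\ge cTK^{n-1}\det A .
\end{equation}

Let $p_i$ and $p_i'$ be the ordered eigenvalues of $P_0$ and $P$, and put $q_i=1-p_i$ and $q_i'=1-p_i'$.
Their square roots are singular values, so $|\sqrt{p_i}-\sqrt{p_i'}|$ and $|\sqrt{q_i}-\sqrt{q_i'}|$ are at most $|\vartheta|$.
The eigenvalues of $A$ and $A_J$ are $\lambda_i=\omega_aq_i+\omega_bp_i$ and $\lambda_i'=k_aq_i'+k_bp_i'$.
Since $T\le2\sum_i\lambda_i'/\lambda_i+Ck|\vartheta|^2/\mu$, one of the ratios $\lambda_i'/\lambda_i$ is at least $cT$.
It suffices to show that each of them is at least $cK$.

Fix $i$. By symmetry assume $\lambda_i\le2\omega_bp_i$, so that $K\lambda_i\le2k_bp_i$.
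If $p_i\ge4|\vartheta|^2$, then $p_i\le4p_i'$ and $K\lambda_i\le8\lambda_i'$.
Otherwise $\mu\le8\omega_b|\vartheta|^2$, whence $k_b/\omega_b\le Ck|\vartheta|^2/\mu\le T/(2n)$.
As $T\le nk_b/\omega_b+nk_a/\mu$, we get $\mu T\le2nk_a$, and so $k|\vartheta|^2\le Ck_a$. Therefore
\[
 K\lambda_i\le2k_b\min\{1,4|\vartheta|^2\}\le C\min\{k_a,k_b\}\le C\lambda_i' .
\]
This proves \eqref{eq:det}.

The points of $\{\tau\in J'\}\cap\frac12E$ at which the hypothesis of \eqref{eq:det} fails contribute at most $Ck\fint_E|\vartheta|^2/\mu$ to \eqref{eq:E3}.
Let $S'$ be the set of the remaining points.
By \eqref{eq:E1}, the right-hand side of \eqref{eq:sob2} is at most $C(\omega|E|^2/T)^{n/(2n-2)}$.
Since $\det A\approx\omega^n|E|^2$, we obtain
\[
 T\,\frac{|S'|}{|E|}\le C\Big(\frac{T^{n-3}}{K^{n-1}}\Big)^{\frac1{2n-2}}\le CK^{-\frac\delta{n-1}} .
\]
Summing over $k\ge\rho\omega/4$ and adding \eqref{eq:E2} proves \eqref{eq:E3}.
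\end{proof}

We next show that the direction oscillates less than the excess suggests, provided that the excess is controlled on distant translates of $E$.

\begin{lemma}\label{lem:angle}
There exists $c_0>0$ such that the following holds for all sufficiently small $\omega$.
Let $R=\omega^{-1-\kappa}$. Suppose that $\fint_E\cN\le1$ and
\begin{equation}\label{eq:neighbors}
 \fint_{y+E}\cN\le\omega^{-c_0}\qquad\text{whenever }|y|\le2Rr .
\end{equation}
Then $\fint_{\frac14E}|\Theta-\Theta_1|^2\le\omega^{c_0}\mu$ for some $\Theta_1$ with $|\Theta_1|=1$.
\end{lemma}

\begin{proof}
Let $h_0=\omega^{\delta/(4n)}\ell$, and let $h_1\in[\omega^{-1},2\omega^{-1})$ be a dyadic multiple of $h_0$.
We estimate $\vartheta-\vartheta_{h_0}$, the differences $\vartheta_h-\vartheta_{2h}$ for $h=2^ih_0<h_1$, and the oscillation of $\vartheta_{h_1}$.

\medskip
\noindent\textit{Step 1. The smallest and largest scales.}
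Let $f_1,f_2$ be the ramps of $[1/8,1/4]$. In $\vartheta-\vartheta_{h_0}=\Gamma_{h_0}*\Delta\Theta$, we split
\[
 \curl\Theta=\curl(f_1\Theta)+\curl((1-f_1)\Theta),\quad
 \diver\Theta=\diver(f_2\Theta)+\diver((1-f_2)\Theta).
\]
The first terms are controlled in $L^2$ by \eqref{eq:E1}.
The functions $1-f_i$ are supported in the set estimated in \eqref{eq:E2}.
Since $h_0\le\ell/4$, the bounds for $D\Gamma_{h_0}$ and $D^2\Gamma_{h_0}$ give
\[
 \fint_{\frac14E}|\vartheta-\vartheta_{h_0}|^2
 \le Ch_0^2\omega+C\omega^{\frac\delta{n-1}}\mu\le C\omega^{\frac\delta{2n}}\mu .
\]
At the largest scale, \eqref{eq:neighbors} gives $|D\vartheta_{h_1}|^2\le C\omega^{2-c_0}\mu$ in $B_1$.

\medskip
\noindent\textit{Step 2. Averages at the intermediate scales.}
By \eqref{eq:symmetry} we may assume that $\omega_a\ge\omega_b$.
Then $\mu$ corresponds to the largest eigenvalue of $P_0$, so $\tr(A^{-1}P_0)\ge1/(n\mu)$. Hence
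\[
 |\hat s|+|\vartheta|^2\le C\mu\cN .
\]
Fix $h\in[h_0,h_1]$, and write $\langle F\rangle(x)=\fint_{B_{2h}(x)}|F|$ for $|x|\le R+1$.
If $c_0\le\delta/4$, then \eqref{eq:neighbors} and \eqref{eq:mu} imply
\[
 \langle\hat s\rangle\le C\mu\,\omega^{-c_0}|E|h_0^{-n}\le C\omega^{\delta/2}.
\]
Since $|\hat t|\le C|\hat s|^{1/\kappa}$, we conclude that, with $\epsilon:=\omega^{\delta/(2\kappa)}$,
\begin{equation}\label{eq:averages}
 \langle\hat t\rangle\le C\epsilon,\qquad
 \langle\hat s\rangle^2+\langle\hat t\vartheta\rangle^2\le C\epsilon\mu\langle\cN\rangle .
\end{equation}
The kernel $\Gamma_{2h}-\Gamma_h$ is smooth.
Thus $\vartheta_h-\vartheta_{2h}$ is a sum of components of $h\psi_h*\curl\vartheta$ and $h\psi_h*\diver\vartheta$.
Here $\psi_h=h^{-n}\psi(\cdot/h)$, and $\psi$ ranges over finitely many fixed smooth functions supported in $\overline B_2$.
By \eqref{eq:divcurl} and \eqref{eq:averages},
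\begin{equation}\label{eq:piece}
 |\vartheta_h-\vartheta_{2h}|^2\le C\epsilon\mu\langle\cN\rangle+C\sum_\psi h^2|D(\psi_h*\hat t)|_{Q_0}^2 .
\end{equation}

\medskip
\noindent\textit{Step 3. Interpolation.}
We estimate the last term by a pointwise interpolation argument of the type used in \cite{MSh}.
If $\Delta F=F_1+\diver F_2$ in $B_\rho$ and $h\le\rho$, then
\[
 |DF(0)|\le\frac C\rho\sup_{B_\rho}|F|
 +C\int_{B_\rho}\frac{\rho|F_1|+|F_2|+h|DF_2|}{|y|^{n-1}(|y|+h)}\,dy .
\]
This follows from Green's formula, after integrating the $F_2$ term by parts outside $B_h$.

For $x\in E$, we apply it to $F(y)=(\psi_h*\hat t)(x+Q_0^{1/2}y)$.
We can write $\Lambda_0^T=Q_0^{1/2}O$, where $O$ has norm at most one.
By \eqref{eq:scalar} and \eqref{eq:averages}, we may therefore take
\[
 |F|\le C\epsilon,\qquad|F_1|\le Ch^{-2}\mu\langle\cN\rangle,\qquad
 |F_2|+h|DF_2|\le Ch^{-1}\big(\epsilon\mu\langle\cN\rangle\big)^{1/2},
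\]
where $\langle\cN\rangle$ is evaluated at $x+Q_0^{1/2}y$. Set
\[
 \cN^*(x):=\int_{B_R}\frac{\langle\cN\rangle(x+Q_0^{1/2}y)}{|y|^{n-1}(|y|+h)}\,dy .
\]
The kernel in this integral has mass at most $C|\log\omega|$. Hence, for $h\le\rho\le R$,
\[
 h|DF(0)|\le C\frac{\epsilon h}\rho+C\frac\rho h\mu\cN^*+C\big(|\log\omega|\,\epsilon\mu\cN^*\big)^{1/2}.
\]
This also holds for $\rho<h$, because the left-hand side is at most $C\epsilon$.
Minimizing over $\rho\in(0,R]$ and using $(h/R)^2\le C\mu$, we obtain
\[
 h^2|D(\psi_h*\hat t)|_{Q_0}^2\le C\epsilon\mu\big(1+|\log\omega|\,\cN^*\big)\qquad\text{in }E.
\]
By \eqref{eq:neighbors}, $\fint_E\langle\cN\rangle\le\omega^{-c_0}$ and $\fint_E\cN^*\le C|\log\omega|\,\omega^{-c_0}$.
There are at most $C|\log\omega|$ dyadic scales, so \eqref{eq:piece} and Step~1 give
\[
 \fint_{\frac14E}|\vartheta-\vartheta_{h_1}(0)|^2
 \le C\big(\omega^{\frac\delta{2n}}+\omega^{2-c_0}+|\log\omega|^4\omega^{\frac\delta{2\kappa}-c_0}\big)\mu .
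\]
Choose $c_0=\delta/(8n\kappa)$, and let $\Theta_1$ be a unit matrix nearest to $\Theta_0+\vartheta_{h_1}(0)$.
\end{proof}

\subsection{Comparison and iteration}
We call a frame \emph{good} if $\fint_E\cN\le\epsilon_0$, where the constant $\epsilon_0\in(0,1]$ is fixed in the next proof.

\begin{lemma}\label{lem:step}
For every sufficiently small $\theta>0$ there exists $\bar\omega>0$ with the following property.
Let $(x_0,r,\omega,\tau_0,\Theta_0)$ be a good frame satisfying \eqref{eq:neighbors}, with $\omega\le\bar\omega$ and $\tau_0\in[3/4,3/2]$.
Then there exist $\tau_1$ and $\Theta_1$ with
\begin{equation}\label{eq:close}
 |\tau_1-\tau_0|\le C\omega,\qquad|\Theta_1-\Theta_0|^2\le C\mu,
\end{equation}
such that $(y,\theta r,\omega/2,\tau_1,\Theta_1)$ is good whenever $|y-x_0|\le2\theta r\omega^\kappa$.
The constant in \eqref{eq:close} does not depend on $\theta$.
\end{lemma}

\begin{proof}
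It suffices to prove the conclusion along a subsequence of any sequence of solutions and frames with $\omega\to0$. We omit the index.

\medskip
\noindent\textit{Step 1. Change of variables.}
Take $\Theta_1$ from Lemma~\ref{lem:angle}. It satisfies \eqref{eq:close}, because the frame is good.
Replace $\Theta_0$ by $\Theta_1$ and $r$ by $r/8$.
By \eqref{eq:QQ}, the matrix $A$ changes by a factor of at most $3$, and $\cN_0$ changes by a bounded factor.
The new ellipsoid is contained in $\frac14E$.
After renaming and rescaling, we may thus assume that $r=1$ and
\begin{equation}\label{eq:reduced}
 \fint_E\cN\le C\epsilon_0\le1,\qquad\fint_E\frac{|\vartheta|^2}\mu\to0 .
\end{equation}
Set $x=(A/\omega)^{1/2}z$, so that $E$ becomes $B_1$, and let
\begin{gather*}
 \tilde a=\frac{a-a_0}{\omega_a},\qquad\tilde b=\frac{b-b_0}{\omega_b},\qquad\tilde\tau=\tilde a+\tilde b,\\
 \tilde\Lambda=\omega_a^{1/2}\Lambda A^{-1/2},\quad
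 \tilde\Theta=\omega_b^{1/2}\Theta A^{-1/2},\quad
 \tilde Q=\tilde\Lambda^T\tilde\Lambda,\quad\tilde P=\tilde\Theta^T\tilde\Theta .
\end{gather*}
The corresponding constant matrices satisfy $\tilde Q_0+\tilde P_0=I_n$, and $\cN_0=|\tilde a|\tr\tilde Q_0+|\tilde b|\tr\tilde P_0$.
Along a subsequence, $\tilde\Lambda_0\to\bar\Lambda$, $\tilde Q_0\to\bar Q$ and $\tilde P_0\to\bar P$, and $\tilde\Theta_0$ converges too.
The pairs $(\tilde a,\tilde b)$, regarded as functions of $\tilde\tau$, converge locally uniformly to an admissible pair on $\R$ satisfying \eqref{eq:unit}.
The functions $\tilde\tau$ are bounded in measure.

We have $|\tilde\Lambda-\tilde\Lambda_0|^2\le C\omega_a|\vartheta|^2/\mu$ and $|\tilde a|\le C/\omega_a$.
Hence \eqref{eq:reduced} shows that
\begin{equation}\label{eq:conv}
 \tilde\Lambda\to\bar\Lambda\ \text{ in }L^2,\qquad
 \tilde a(\tilde Q-\tilde Q_0)\to0\ \text{ in }L^1 .
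\end{equation}
The analogous statements hold for $\tilde\Theta$ and $\tilde b\tilde P$.

\medskip
\noindent\textit{Step 2. The limit is a comparison solution.}
Derivatives are now taken in $z$.
By \eqref{eq:E1}, $\tilde\Lambda D\tilde a$ and $\tilde\Theta D\tilde b$ are bounded in $L^2$ on $B_{3/4}\cap\{|\tilde\tau|\le\rho\}$ for each $\rho$.
The first identity in \eqref{eq:identities} becomes
\[
 \diver\tilde Q=\frac{\omega_a}\tau\big(\tilde PD\tilde b-\tilde QD\tilde a\big).
\]
For compactly supported Lipschitz $f$, it follows that
\begin{equation}\label{eq:divtilde}
 \diver\big(f(\tilde a)\tilde Q\big)-\tilde QDf(\tilde a)\to0\qquad\text{in }L^1(B_{3/4}),
\end{equation}
and similarly for $f(\tilde b)\tilde P$.
By Lemma~\ref{lem:compact}, $\tilde\tau\to\bar\tau$ almost everywhere in $B_{1/2}$.
By \eqref{eq:E3}, $\cN_0$ is uniformly integrable there.
Hence $\tilde a\tilde Q_0$ and $\tilde b\tilde P_0$ converge in $L^1(B_{1/2})$, to $\bar a\bar Q$ and $\bar b\bar P$.

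Test \eqref{eq:scalar} with $\zeta(z)/\omega$. This gives
\[
 \bigg|\int\Big(\frac{\hat t}{\omega_a}\tilde Q_0+\frac{\hat s}{\omega_b}\tilde P_0\Big):D^2\zeta\bigg|
 \le C_\zeta\int\Big(\frac{|\vartheta|^2}\mu+\cN_0^{1/2}\frac{|\vartheta|}{\mu^{1/2}}\Big)\to0 .
\]
On bounded ranges of $\tilde\tau$, the quotients $\tau_0\hat t/(a-a_0)$ and $\tau_0\hat s/(b-b_0)$ tend to one. This proves \eqref{eq:comp1} for $\bar\tau$.

Next, let $f_1,f_2$ have compact support, and apply \eqref{eq:energy} and \eqref{eq:DgX} with
$g=\int_{-\infty}^{\tilde a}(f_1')^2+\int_{-\infty}^{\tilde b}(f_2')^2$. We obtain
\[
 \int\zeta\big(|\tilde\Lambda Df_1(\tilde a)|^2+|\tilde\Theta Df_2(\tilde b)|^2\big)
 \le\int\Big(\frac{U_1}{\omega_a}\tilde Q+\frac{U_2}{\omega_b}\tilde P\Big):D^2\zeta .
\]
The function $W$ is bounded, and it tends to zero on bounded ranges of $\tilde\tau$.
By \eqref{eq:conv}, the right-hand side converges to that of \eqref{eq:comp2}.
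By \eqref{eq:divtilde}, any weak $L^2$ limit $Y$ of $\tilde\Lambda Df_1(\tilde a)$ satisfies $\bar\Lambda^TY=\bar QDf_1(\bar a)$.
Hence $|Df_1(\bar a)|_{\bar Q}\le|Y|$.
The other term is treated in the same way, and \eqref{eq:comp2} follows.

\medskip
\noindent\textit{Step 3. Conclusion.}
Fix $\epsilon_0$ so small that Lemma~\ref{lem:bounded} gives $|\bar\tau|\le2$ in $B_{1/4}$.
Consider any level $\tau_1$ with $|\tilde\tau(\tau_1)|\le2$. It satisfies \eqref{eq:close}.
By \eqref{eq:pair}, the matrix of the new frame is comparable to $A$.
In the variable $z$, the new ellipsoid is therefore contained in $B_{C\theta}$ and has measure at least $c\theta^n$.
Its excess density is at most
\[
 C\big(|\tilde a-\tilde a(\tau_1)|\tr\tilde Q_0+|\tilde b-\tilde b(\tau_1)|\tr\tilde P_0+|\vartheta|^2/\mu\big).
\]
Choose $\tau_1$ so that $\tilde\tau(\tau_1)$ is the mean of $\bar\tau$ on $B_{C\theta}$.
By Step~2, the upper limit of the new excess is at most $C$ times the oscillation of $\bar\tau$ on $B_{C\theta}$, uniformly in $y$.
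By Corollary~\ref{cor:equi}, this is less than $\epsilon_0$ when $\theta$ is small.
\end{proof}

\begin{proposition}\label{prop:flat}
There exist $\epsilon_*,\gamma_0>0$ such that every normalized solution in $B_4$ with $\fint_{B_4}(1-\tau)\le\epsilon_*$ satisfies
\[
 |Du(y)-Du(0)|\le C|y|^{\gamma_0}\qquad\text{for }y\in B_4 .
\]
\end{proposition}

\begin{proof}
We have $\curl\Theta=\curl((1-t)\Theta)$ and $\diver\Theta=\diver((1-s)\Theta)$.
Along any sequence with $\epsilon_*\to0$, it follows that $\Delta\Theta\to0$ in $H^{-2}$.
Thus $\Theta$ subconverges in $L^2(B_3)$ to a harmonic field of unit length, which is constant.
Consequently, $\int_{B_3}|\Theta-\Theta_*|^2$ is as small as we wish for some unit matrix $\Theta_*$, provided that $\epsilon_*$ is small.

We choose $\theta,\omega_0,j_0,\epsilon_*$ below, in this order. Let
\[
 r_j=\theta^j,\qquad\omega_j=2^{-j}\omega_0,\qquad d_j=\theta r_j\omega_j^\kappa,\qquad R_j=\omega_j^{-1-\kappa}.
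\]
A \emph{chain of length $j$} is a sequence of good frames $(x_i,r_i,\omega_i,\tau_i,\Theta_i)$, $0\le i\le j$, with three properties: $x_0=0$; $(\tau_i,\Theta_i)=(1,\Theta_*)$ for $i\le j_0$; and consecutive frames are related by \eqref{eq:close}.
If $\omega_0$ is small, then all $\tau_i$ lie in $[3/4,3/2]$.
By \eqref{eq:pair} and \eqref{eq:QQ}, the matrices and excess densities of consecutive frames satisfy
\begin{equation}\label{eq:consecutive}
 A^{(i+1)}\approx A^{(i)},\qquad1+\cN^{(i+1)}\approx1+\cN^{(i)},
\end{equation}
with constants independent of $\theta$.
We say that a chain of length $j$ \emph{covers} $y$ if $|y-x_i|\le(1+2^{-j})d_i$ for all $i\le j$.

\medskip
\noindent\textit{Claim. A chain that covers $y$ can be extended by a frame centered at $y$.}

We argue by induction on the length $j$.
For $j<j_0$, the frame with data $(1,\Theta_*)$ is good if $\epsilon_*$ is small.
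For $j\ge j_0$, it suffices by Lemma~\ref{lem:step} to verify \eqref{eq:neighbors} for the last frame.

Let $m$ be the least integer with $\theta^{m-1}\le\omega_j^{2\kappa+3}$, so that
\begin{equation}\label{eq:m}
 1\le m\le2+(2\kappa+3)\frac{\log\omega_j}{\log\theta}.
\end{equation}
If $\theta\le4^{-(2\kappa+3)}$ and $j_0$ is large, then $m\le j$.
Let $|y'-x_j|\le3R_jr_j$. Then
\[
 |y'-y|\le4R_jr_j\le2^{-j}d_{j-m},
\]
and hence $|y'-x_i|\le(1+2^{1-j})d_i$ for $i\le j-m$.
Truncate the chain at length $j-m$.
By the induction hypothesis, we can extend it $m$ times by frames centered at $y'$, since each intermediate chain has length less than $j$ and covers $y'$.

The last frame of this new chain is good.
It is joined to the last frame of the original chain by $2m$ steps of the form \eqref{eq:consecutive}.
Writing $E$ and $\cN$ for the objects of the original last frame, we conclude that the mean of $\cN$ on the translate of $C^{-m}E$ centered at $y'$ is at most $C_1^m$, where $C$ and $C_1$ do not depend on $\theta$.
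Averaging over $y'$ gives
\[
 \fint_{v+E}\cN\le2^nC_1^m\qquad\text{for }|v|\le2R_jr_j .
\]
By \eqref{eq:m}, the right-hand side is at most $\omega_j^{-c_0}$ if first $\theta$ and then $\omega_0$ are chosen small.
This proves the claim.

\medskip
Now take an infinite chain centered at $0$.
If $d_{j+1}<|y|\le d_j$, we can continue its frames of index at most $j$ by infinitely many frames centered at $y$.
Since $Du$ is continuous and all frames are good, the data $(\tau_i,\Theta_i)$ of the two chains converge to the values of $(\tau,\Theta)$ at $0$ and at $y$.
By \eqref{eq:close},
\[
 |Du(y)-Du(0)|\le C\omega_j^{1/2}\le C|y|^{\gamma_0}.
\]
For $|y|>d_0$ the estimate is trivial.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
We first consider a regular solution in a neighborhood of $\overline B_1$.
Note that $\tau\approx\varphi(|Du|)$ by \eqref{eq:growth}.

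\medskip
\noindent\textit{Step 1. The gradient bound.}
Assume $\tau\not\equiv0$, and let $x_0$ maximize $(1-|x|)^n\tau(x)$.
Then $\tau\le\frac54\tau(x_0)$ on the ball with center $x_0$ and radius $c(1-|x_0|)$.
Normalize on this ball so that $\frac54\tau(x_0)$ becomes $1$, and apply Lemma~\ref{lem:DG} with $I=[1/2,1]$.
Its conclusion fails at $x_0$, so $\tau\ge\frac58\tau(x_0)$ on a fixed fraction of the ball. Therefore
\[
 \sup_{B_{1/2}}\tau\le C\int_{B_1}\tau .
\]

\medskip
\noindent\textit{Step 2. The H\"older estimate.}
Let $u$ be normalized in $B_1$, and let $\theta$ be given by Proposition~\ref{prop:top} for $\epsilon=\epsilon_*$.
Let $i\in\{0,1,\dots,\infty\}$ be maximal such that $\tau\le(1-\theta)^l$ in $B_{\theta^l}$ for every integer $l\le i$.
By \eqref{eq:growth}, $|Du|\le C(1-\theta)^{l/q}$ on these balls.

If $i<\infty$, normalize on $B_{\theta^i}$ so that $(1-\theta)^i$ becomes $1$.
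By the maximality of $i$, Proposition~\ref{prop:top} applies.
It provides a concentric ball of radius at least $\theta^{i+1}$ on which we can use Proposition~\ref{prop:flat}. Thus
\[
 |Du(y)-Du(0)|\le C(1-\theta)^{i/q}\big(|y|/\theta^i\big)^{\gamma_0}\qquad\text{in }B_{\theta^i}.
\]
In either case $|Du(y)-Du(0)|\le C|y|^\gamma$ in $B_1$, where
\[
 \gamma=\min\Big\{\gamma_0,\ \frac{\log(1-\theta)}{q\log\theta}\Big\}.
\]
Together with Step~1, translation and scaling, this proves \eqref{eq:main} for regular solutions.

\medskip
\noindent\textit{Step 3. Approximation.}
We use the approximation from \cite{Ok}.
Fix $0\le\chi\in C_c^\infty((0,1))$ with integral one, and set
\[
 \psi_\epsilon(t)=\int_0^1\chi(v)\varphi((1+\epsilon v)t)\,dv,\qquad
 \varphi_\epsilon(t)=\psi_\epsilon(t)+\epsilon\int_0^1\psi_\epsilon(vt)\,\frac{dv}v .
\]
By \cite[Lemmas~4.1 and~4.3]{Ok}, $\varphi_\epsilon$ is smooth on $(0,\infty)$ and satisfies \eqref{eq:growth} with the same $p,q$.
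Moreover $\varphi\le\varphi_\epsilon\le(1+C\epsilon)\varphi$, and all weak solutions of the corresponding system are regular.
Since $\varphi_\epsilon'$ is a superposition of dilates of $\varphi'$ with nonnegative weights, it satisfies \eqref{eq:kappa} with the same $\kappa$ and $L$.

Let $u_\epsilon$ minimize $\int_{B_{2r}}\varphi_\epsilon(|Dv|)$ with boundary values $u$. Then
\[
 \int_{B_{2r}}\varphi(|Du_\epsilon|)\le\int_{B_{2r}}\varphi_\epsilon(|Du_\epsilon|)
 \le(1+C\epsilon)\int_{B_{2r}}\varphi(|Du|).
\]
Every weak limit point of $u_\epsilon$ therefore minimizes the original energy, and it equals $u$ by strict convexity.
The estimate \eqref{eq:main} holds uniformly for $u_\epsilon$, and hence for $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
By \eqref{eq:doubling}, $\varphi'$ is strictly increasing.
Each half of an interval carries between $1/(1+L)$ and $L/(1+L)$ of the increment of $\varphi'$.
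Repeated bisection gives \eqref{eq:kappa}, with exponent and constant depending only on $L$.
Applying the same bound to $[0,t]$, and using
\[
 \tfrac t2\varphi'(t/2)\le\varphi(t)\le\tfrac t2\big(\varphi'(t/2)+\varphi'(t)\big),
\]
we obtain \eqref{eq:growth}.
For $n\le3$, condition \eqref{eq:gap} holds for every $\kappa$, so Theorem~\ref{thm:all} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:smooth}]
On a ball compactly contained in $\Omega$, choose $T>\sup|Du|$ with $\varphi''(T)>0$.
Redefine $\varphi''$ to be constant on $[T,\infty)$. This does not change the system satisfied by $u$ on that ball.
The new $\varphi''$ is comparable to a finite product $\prod_i\min\{|t-t_i|,1\}^{m_i}$.
Hence \eqref{eq:doubling} holds, and Theorem~\ref{thm:low} applies.
\end{proof}

\end{document}
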